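# Three involutions with prescribed products generate the mapping class group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Mod(Σ_g) be the mapping class group of a closed orientable surface of genus g. For every g ≥ 7 we give three involutions that generate Mod(Σ_g) and any two of which generate a finite group. For large g, the orders of the three pairwise products can be prescribed: (p,q,r) occurs for all large g if and only if 1/p+1/q+1/r < 1. More generally, every cocompact discrete group of isometries of the hyperbolic plane surjects onto Mod(Σ_g) for all large g. In particular, for large g, the group Mod(Σ_g) is generated by three involutions two of which commute, is (2,3)-generated, and is a Hurwitz group.

## 1. Introduction

### Known results

Following work of Brendle–Farb [BF] and Kassabov [Ka], Korkmaz [K2] proved that Mod(Σ_g) is generated by three involutions for g ≥ 8, and by four for g ≥ 3. Yıldız [Y1] obtained three for g ≥ 6. Guo obtained three for g = 4, 5, as reported in [GS]. Guo and Sun [GS] showed that four are needed for g = 3. So neither the number of involutions nor the range of genera can be improved further.

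We strengthen the conclusion by imposing relations on the three involutions. Korkmaz's theorem controls one of the three pairwise products, which has order g. I know of no earlier result that makes all three products have finite order, or that bounds the order of one of them independently of g.

There are parallel results for other torsion generators. The group Mod(Σ_g) is generated by two elements of order 4g+2 [K1]. Yıldız [Y2] showed that it is generated by:

- two elements of order g, if g ≥ 6;
- two elements of orders g and g′, if g ≥ 7, where g′ is the least divisor of g greater than 2;
- two elements of order g/gcd(g,k), if g ≥ 3k²+4k+1.

In each of these pairs some order grows with g. For a fixed order k, the best results I know use at least three generators (Monden [M] for k = 3, 4 and Lanier [L] for k ≥ 5). Korkmaz and Margalit asked for which k two elements of order k suffice, and Korkmaz asked for the smallest such k; see [Y2, §1].

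### New results

A *generating triple of type (p,q,r)* consists of three involutions s₁, s₂, s₃ that generate the group, such that s₁s₂, s₂s₃, s₃s₁ have finite orders exactly p, q, r.

**Theorem A.** For every g ≥ 7, the group Mod(Σ_g) has an explicit generating triple of type (g,g,g) if g is odd, and of type (g,g,g/2) if g is even.

**Theorem B.** Let p, q, r ≥ 2 be integers. Then Mod(Σ_g) has a generating triple of type (p,q,r) for all sufficiently large g if and only if 1/p+1/q+1/r < 1.

**Theorem C.** Let Γ be a cocompact discrete group of isometries of H², possibly containing orientation-reversing elements. Let Φ ⊂ Γ∖{1} be finite. For all sufficiently large g there is an epimorphism Γ → Mod(Σ_g) whose kernel is torsion-free and disjoint from Φ.

Theorem B follows by applying Theorem C to the reflection group of the hyperbolic triangle with angles π/p, π/q, π/r. Conversely, if 1/p+1/q+1/r ≥ 1, the corresponding Coxeter group is virtually abelian, and Mod(Σ_g) is not.

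**Corollary D.** Fix k, m ≥ 2 with (k,m) ≠ (2,2). For all sufficiently large g, the group Mod(Σ_g) is generated by each of the following:

1. three conjugate involutions, two of which commute;
2. an element of order 2 and an element of order 3 whose product has order 7;
3. an element of order k and an element of order m.

For (1), use type (2,3,7) and recall that two involutions whose product has odd order are conjugate. For (2) and (3), apply Theorem C to the orientation-preserving (k,m,7) triangle group. Part (3) answers the questions of Korkmaz and Margalit in large genus: every fixed k ≥ 3 works, and the smallest k is 3.

Theorem A leaves g = 4, 5, 6 open. The genus threshold in Theorems B and C is not made explicit here. It must depend on (p,q,r), because torsion elements of Mod(Σ_g) have order at most 4g+2.

### Sources of the ideas

Theorem A uses Korkmaz's method of products of opposite twists [K2]. The use of telescoping products of twists to obtain torsion elements also appears in [Y2].

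Theorem C is an analogue of Higman's conjecture on alternating quotients of Fuchsian groups, proved by Everitt [E], but the proof is different. We start from a homomorphism Γ → PSL₂(F_ℓ) → Mod(Σ_g) with finite image. We deform it along a sparse system of walls, in the spirit of bending [JM]. A commutator argument then shows that the deformed homomorphism is onto.

**Conventions.** We write T_u for the right Dehn twist about u, and compose maps from right to left. Curves are taken up to isotopy, and "disjoint" means geometric intersection number zero. If u and v meet once, then T_uT_v(u) = v and T_u(v) = T_v⁻¹(u).

## 2. Proof of Theorem A

### 2.1. Moves

A *multitwist* here is a product of twists, with exponents ±1, about distinct pairwise disjoint curves. Given H ≤ Mod(Σ_g), write u ∼ v if T_uT_v⁻¹ ∈ H. This is an H-invariant equivalence relation on curves.

**Lemma 1.** Let X, Y ∈ H be multitwists.

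**(a)** Suppose the only intersecting pairs of a curve of X and a curve of Y are pairs (x_k,y_k) meeting once, with the x_k distinct and the y_k distinct. Suppose x_k has the same exponent in X as y_k has in Y. Then H contains the multitwist obtained from X by replacing each x_k by y_k. If there is only one pair, then x₁ ∼ y₁.

**(b)** If u and y meet once and T_y(u) ∼ u ∼ T_y⁻¹(u), then u ∼ y.

**(c)** Suppose u ∼ v and all curves of X are disjoint from v. If exactly one curve y of X meets u, and meets it once, then u ∼ y.

**(d)** If X fixes every curve of Y except u, then u ∼ X(u).

**(e)** Suppose the only intersecting pairs of a curve of X and a curve of Y are (x,y), (x₁,y₀), (x₂,y₀), each meeting once, where these five curves are distinct. If x₁ and x₂ have opposite exponents in X, then x ∼ y.

**(f)** Let g ≥ 3 and let 𝒞 be a set of pairwise equivalent curves whose twists generate Mod(Σ_g). Suppose that for any three curves of 𝒞 some curve of 𝒞 is disjoint from all three. Then H = Mod(Σ_g).

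*Proof.* (a) The element XY sends x_k to y_k and fixes the other curves of X. Conjugate X by it. For the last assertion, take the quotient of X and this conjugate.

(b) By the braid relation, the twist about T_y(u) is T_u⁻¹T_yT_u. So T_y(u) ∼ u gives T_u⁻¹T_y ∈ H. For u′ = T_y⁻¹(u) we then have T_{u′}T_y⁻¹ = T_y⁻¹T_u ∈ H. Hence y ∼ u′ ∼ u.

(c) Applying X^{±1} to u ∼ v gives T_y^{±1}(u) ∼ v ∼ u. Now use (b).

(d) Replacing Y by Y⁻¹ if necessary, assume u has exponent 1. Then XYX⁻¹Y⁻¹ = T_{X(u)}T_u⁻¹.

(e) The curves T_{x_k}(y₀) = T_{y₀}⁻¹(x_k), k = 1, 2, are disjoint. Hence y₀ is disjoint from both curves (T_{x₁}T_{x₂}⁻¹)^{±1}(y₀), that is, from X^{±1}(y₀). So for ε = ±1, the only intersecting pair between Y and X^εYX^{−ε} is (y, X^ε(y)), and it meets once. By (a), y ∼ T_x^{±1}(y) for both signs. Now use (b).

(f) Let N ≤ H be generated by the elements T_uT_v⁻¹ with u, v ∈ 𝒞. Given u, v, w ∈ 𝒞, choose z ∈ 𝒞 disjoint from all three. Conjugating T_uT_v⁻¹ by T_w^{±1} has the same effect as conjugating it by (T_wT_z⁻¹)^{±1} ∈ N. So N is normal in Mod(Σ_g), with cyclic quotient. Since Mod(Σ_g) is perfect, N is the whole group. ∎

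### 2.2. The three involutions

Take a round disc with g equal holes placed at the vertices of a concentric regular polygon. Let Σ_g be its double. With indices modulo g, define:

- b_i, the boundary of the i-th hole;
- a_i, the double of the radial arc from hole i to the outer boundary;
- c_i, the double of the straight arc from hole i to hole i+1.

The curve b_i meets each of a_i, c_{i−1}, c_i once, and there are no other intersections. The twists A_i, B_i, C_i about these curves generate Mod(Σ_g) by Lickorish's theorem [FM, §4.4]. Each of these curves meets at most two of the b_i. So for g ≥ 7 they satisfy the disjointness hypothesis of Lemma 1(f).

Let R be the rotation of order g that adds 1 to every index. Let ρ reflect the disc in the line through hole 0 and exchange the two halves of the double. Then ρ is an orientation-preserving involution, ρRρ = R⁻¹, and

$$\rho(a_i)=a_{-i},\qquad \rho(b_i)=b_{-i},\qquad \rho(c_i)=c_{-i-1}.$$

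Write X^{(k)} = R^kXR^{−k}. For g ≥ 7 define the multitwist

$$F=B_{-3}\,C_{-2}\,A_{-1}^{-1}\,C_{-1}\,C_0^{-1}\,A_1\,C_1^{-1}\,B_3^{-1}.$$

Since ρFρ = F⁻¹, we have (Fρ)² = 1. Put

$$s_1=F\rho,\qquad s_2=\rho R,\qquad s_3=\begin{cases}\rho R^{-1}&g\text{ odd},\\ \rho R^{2}&g\text{ even}.\end{cases}$$

To find the orders of the products, set

$$P_1=(B_3B_4\cdots B_{g-4})^{-1}\,C_{-2}C_{-1}^2C_0\,(A_{-1}A_0)^{-1}$$

and, for even g,

$$P_2=(B_3B_5\cdots B_{g-5})^{-1}\,C_{-2}C_{-1}\,A_{-1}^{-1}.$$

Let Q_k = P_k^{(k)}. The curves occurring in P_k and Q_k are among b₃,…,b_{g−3}, a_{−1}, a₀, a₁, c_{−2},…,c₁. These are pairwise disjoint. Cancelling gives F = P_kQ_k⁻¹ = Q_k⁻¹P_k, and therefore

$$FR^k=P_kR^kP_k^{-1},\qquad FR^{-k}=Q_k^{-1}R^{-k}Q_k .$$

For odd g, the products s₁s₂, s₂s₃, s₁s₃ are FR, R⁻², FR⁻¹, all of order g. For even g they are FR, R, FR², of orders g, g, g/2.

### 2.3. They generate

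In both cases H = ⟨s₁,s₂,s₃⟩ contains R, ρ and F. So it contains

$$F^{(1)}=B_{-2}\,C_{-1}\,A_0^{-1}\,C_0\,C_1^{-1}\,A_2\,C_2^{-1}\,B_4^{-1}.$$

The only intersecting pairs between F and F^{(1)} are (c_{−2}, b_{−2}) and (b₃, c₂), and the exponents match. By Lemma 1(a), H contains the first of the following elements, and hence also the second:

$$E=B_{-3}B_{-2}\,A_{-1}^{-1}C_{-1}C_0^{-1}A_1C_1^{-1}C_2^{-1},$$

$$E^{(1)}=B_{-2}B_{-1}\,A_0^{-1}C_0C_1^{-1}A_2C_2^{-1}C_3^{-1}.$$

The intersecting pairs between E and E^{(1)} are (a_{−1}, b_{−1}) and (c_{−1}, b_{−1}), together with (b_{−3}, c₃) = (b₄, c₃) when g = 7. We claim that all the b_i and c_i are equivalent.

*Case g = 7.* Lemma 1(e) gives b₄ ∼ c₃. Applying powers of R gives b_{i+1} ∼ c_i for all i. Applying ρ then gives b_i ∼ c_i for all i. The claim follows.

*Case g ≥ 8.* Lemma 1(d) gives b_{−1} ∼ w, where

$$w=A_{-1}^{-1}C_{-1}(b_{-1})=A_{-1}^{-1}B_{-1}^{-1}(c_{-1}).$$

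The second expression shows that w meets b₀ once. The curves of E^{(3)} are b₀, b₁, a₂, c₂, c₃, a₄, c₄, c₅. All are disjoint from b_{−1}. All except b₀ are also disjoint from a_{−1} and c_{−1}, hence from w. Lemma 1(c) gives w ∼ b₀. So b_{−1} ∼ b₀, and all the b_i are equivalent. Lemma 1(c) with (u,v,X) = (b₂,b₃,F) gives b₂ ∼ c₁. The claim follows.

Now write

$$F=(B_{-3}B_3^{-1})(C_{-2}C_1^{-1})(C_{-1}C_0^{-1})\cdot A_{-1}^{-1}A_1 .$$

By the claim, A_{−1}⁻¹A₁ ∈ H. Lemma 1(c) with this multitwist and (u,v) = (b₁,b₀) gives a₁ ∼ b₁. Thus all the a_i, b_i, c_i are equivalent, and Lemma 1(f) gives H = Mod(Σ_g). No s_i is trivial, since Mod(Σ_g) is not a quotient of a dihedral group. This proves Theorem A. ∎

## 3. Two lemmas on subsurfaces

For a compact connected oriented surface Y, let Mod(Y) be its mapping class group relative to the boundary. We use the following known facts.

- If Y has genus at least 2, then Mod(Y) is generated by finitely many twists about nonseparating curves, and all such twists are conjugate. Moreover, the graph of nonseparating curves, with edges joining curves that meet once, is connected [FM, Ch. 4].
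- If Y has genus at least 3, then Mod(Y) is perfect [FM, §5.1].
- If Y has genus at least 3 and one boundary component, then Mod(Y) is generated by two elements [W].

**Lemma 2.** Let Y have genus at least 2, and let Q ⊂ Y be a one-holed torus. Let Y_k ⊂ Y be connected subsurfaces containing Q in their interiors. Suppose the groups π₁(Y_k∖int Q), based at a point of ∂Q, generate π₁(Y∖int Q). Then the images of the groups Mod(Y_k) generate Mod(Y).

*Proof.* Let L be the subgroup they generate, and let a, b ⊂ Q be curves meeting once. Cut Y along a to get Y′, with new boundary circles a₊ and a₋. Cap a₊ with a disc to get Y″. Then Y″ is Y∖int Q with a collar attached.

By the Birman exact sequence [FM, §4.2], the kernel J of Mod(Y′) → Mod(Y″) is generated by T_{a₊} and by pushes of the disc along any generating set of π₁(Y″). By hypothesis these pushes can be chosen with each supported in some Y_k. So the image of J in Mod(Y) lies in L.

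Let c be a simple closed curve in Y∖Q. Let c′ be the band sum of c with a₊ along an arc of Y′ disjoint from b. Then T_{c′}T_c⁻¹ ∈ J, the curve c′ meets b once, and c is disjoint from b. So T_bT_{c′}T_c⁻¹ lies in L and sends b to c′. Hence T_{c′} ∈ L, and then T_c ∈ L.

Thus L contains the image of Mod(Y∖int Q), since that group is generated by twists. That group surjects onto Mod(Y″), so L contains the image of Mod(Y′). Also (T_aT_b)³ ∈ L reverses the orientation of a. So L contains the full stabilizer of a.

This stabilizer is transitive on the curves meeting a once, and T_aT_b ∈ L sends a to b. By connectivity of the graph above, L is transitive on nonseparating curves. Hence L = Mod(Y). ∎

**Lemma 3.** There is an absolute constant n with the following property. If X is connected, has b ≥ 1 boundary components, and has genus at least 3b, then Mod(X) is generated by n elements.

*Proof.* Let N be the surface of genus 2 with two boundary components, and fix generators v₁,…,v_m of Mod(N). Write X as a surface W with one boundary component, with b−1 bands attached. We can arrange that the i-th band, together with a genus 2 subsurface of W with one boundary component, forms a copy N_i of N, and that the N_i are pairwise disjoint.

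Let v̂_j act as v_j on every N_i simultaneously. Let L be generated by the v̂_j and two generators of Mod(W).

The group L contains a twist about a nonseparating curve of N_i∩W. Conjugating by words in the v̂_j gives the twists about all nonseparating curves of N_i. So L contains the image of Mod(N_i). By Lemma 2, with Q ⊂ N_i∩W, it contains the image of Mod(W∪N_i). By Lemma 2 applied to the subsurfaces W∪N_i, it equals Mod(X). Take n = m+2. ∎

## 4. Surfaces with PSL₂(F_ℓ) symmetry

Let ℓ ≥ 7 be prime, G = PSL₂(F_ℓ), and Ω = P¹(F_ℓ). We use these classical facts [Hu, II.8].

- |G| = ℓ(ℓ²−1)/2, and G has dihedral subgroups of orders ℓ−1 and ℓ+1.
- Every proper subgroup is metabelian or has order at most 60 (Dickson).
- Nontrivial elements have centralizers of order at most ℓ+1, and there are at most ℓ(ℓ+1)/2 involutions. Hence every element has at most ℓ² square roots.
- G is 2-transitive on Ω, and nontrivial elements fix at most two points.

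Put I₀ = {∞, 0, 1, ν}, where ν is a nonsquare. The pointwise stabilizer of {∞,0} acts by multiplication by the nonzero squares. So every 3-element subset of Ω lies in a translate of I₀.

**Proposition 4.** Fix ℓ. For all sufficiently large g there are a homomorphism G → Mod(Σ_g), which we suppress from the notation, and subgroups M_I ≤ Mod(Σ_g) indexed by the 4-element subsets I ⊂ Ω, such that:

1. γM_Iγ⁻¹ = M_{γI} for γ ∈ G;
2. M_I and M_J commute elementwise if I∩J = ∅;
3. each M_I is nontrivial, perfect, and generated by n elements;
4. the groups M_{γI₀}, γ ∈ G, generate Mod(Σ_g).

*Proof.* **The action.** Let G_∞ be the stabilizer of ∞. Choose a tuple (σ₁,…,σ_k) of nontrivial elements that generates G, has product 1, and includes generators of G_∞ among its first k−1 entries.

Take a surface of genus h with k boundary components. Map its fundamental group onto G by killing the standard handle generators and sending the boundary generators to the σ_j. Let Σ° be the associated regular cover. Cap its boundary circles with discs to get a closed surface Σ with an orientation-preserving G-action. By Riemann–Hurwitz its genus is

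$$g=1+|G|(h-1)+\frac{|G|}{2}\sum_{j}\Bigl(1-\frac1{\operatorname{ord}\sigma_j}\Bigr).$$

Appending (σ,σ⁻¹) to the tuple, with σ of order ℓ, changes g by −(ℓ²−1)/2 modulo |G|. Appending (x,y,(xy)⁻¹), where x and y are involutions generating a dihedral group of order ℓ∓1, changes g by −ℓ(ℓ±1)/2 modulo |G|. These three integers have greatest common divisor 1.

So we can fix one tuple for each residue class of g modulo |G|. Varying h, we obtain every sufficiently large g, with h ≥ 3k. (This genus count is an instance of Kulkarni's [Ku].)

**The subgroups.** Cut the base surface along k−1 disjoint arcs dual to the first k−1 boundary generators. The result is a surface W of genus h with one boundary component. Thus Σ° is tiled by copies W_γ of W, γ ∈ G, with W_γ glued to W_{γσ_j} along an arc for each j < k.

For z ∈ Ω, let Z_z be the union of the tiles W_γ with γ(∞) = z. It is connected, because the tuple includes generators of G_∞. Since Σ° is connected, some two of the Z_z share an arc. By 2-transitivity, every two do. So Z_I = ⋃_{z∈I} Z_z is a connected subsurface for every nonempty I ⊂ Ω.

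For |I| = 4, let M_I be the image of Mod(Z_I) in Mod(Σ). Properties (1) and (2) are immediate.

If Z_I consists of m tiles, it has genus at least mh and at most mk boundary components. So M_I is perfect, and it is generated by n elements by Lemma 3. It contains a nonseparating twist, so it is nontrivial. This proves (3).

For (4), take a one-holed torus Q in the interior of a tile of Z_∞, and a base point on ∂Q. A loop in Σ∖int Q can be homotoped into Σ°, where it passes through a finite sequence of pieces Z_z. For each z, fix a path in (Z_∞∪Z_z)∖int Q from a point of Z_z to the base point. At each visit of the loop to Z_z, insert a detour to that point, along this path, and back.

This writes the loop as a product of loops, each lying in some Z_{{∞,z,z′}}∖int Q. By Lemma 2, the mapping classes supported in the subsurfaces Z_{{∞,z,z′}} generate Mod(Σ). Each of these subsurfaces lies in some Z_{γI₀}. ∎

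## 5. Finite quotients and sparse cocycles

Fix Γ and Φ as in Theorem C. The group Γ has finitely many conjugacy classes of nontrivial torsion elements. Enlarge Φ to contain a representative of each. Then any normal subgroup disjoint from Φ is torsion-free.

The next lemma is a standard specialization argument; compare [LR].

**Lemma 5.** For infinitely many primes ℓ there is an epimorphism θ: Γ → PSL₂(F_ℓ) whose kernel is disjoint from Φ.

*Proof.* The group Γ contains a nonabelian free group. Add to Φ a nontrivial element of the second derived subgroup of Γ, and the first 60 powers of an element of infinite order.

View Γ inside PGL₂(ℝ) ⊂ PSL₂(ℂ), and lift a finite generating set to SL₂(ℂ). For each element of Φ, with lift $\begin{pmatrix}a&b\\c&d\end{pmatrix}$, choose a nonzero number among b, c, a−d. Let 𝒪 ⊂ ℂ be the ring generated by the entries of the lifted generators and the inverses of the chosen numbers.

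By the Nullstellensatz, 𝒪 maps to a number field. Infinitely many primes split completely in that field, so 𝒪 maps to F_ℓ for infinitely many ℓ. The induced homomorphism Γ → PSL₂(F_ℓ) kills no element of Φ. Its image is therefore not metabelian and has order greater than 60. By Dickson's theorem it is onto. ∎

From now on ℓ ranges over these primes, and G = PSL₂(F_ℓ). Call a quantity *small* if it is at most C(log ℓ)^C for a constant C independent of ℓ. Call a set small if its cardinality is small.

Fix o ∈ H² and δ > 0 such that every point is within δ of the orbit Γo. Then

$$\mathcal A=\{a\in\Gamma: d(o,ao)\le 2\delta+1\}$$

is a finite generating set. Fix a finite presentation of Γ on 𝒜.

Let 𝒴 be the following 2-complex. Its vertex set is G. For x ∈ G and a ∈ 𝒜 it has an edge (x,a) from x to xθ(a). For each vertex and each defining relator it has a face, attached along the path that reads the relator from that vertex. The group G acts on 𝒴 on the left. A subset of G is *connected* if it spans a connected subgraph.

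Helfgott [He] proved that every Cayley graph of SL₂(F_ℓ) has diameter O((log ℓ)^c), with absolute constants. So the 1-skeleton of 𝒴 has small diameter. In particular, **every small subset of G lies in a small connected subset.**

**Lemma 6.** There are an integer-valued cellular 1-cocycle ω on 𝒴, a closed edge path β with ω(β) = 1, and a small connected set V ⊂ G that contains:

- the vertices of β;
- the endpoints of each edge on which ω is nonzero;
- the vertices of each face containing such an edge.

*Proof.* The kernel K of θ is torsion-free. So S = K\H² is a closed hyperbolic surface, possibly nonorientable. Map the 1-skeleton of 𝒴 to S by sending the edge (θ(w),a) to the projection of the geodesic segment [wo, wao]. Call this map f.

The map f sends boundaries of faces to null-homotopic loops. Every point of S is within δ of the image of a vertex, so S has small diameter. A ball of radius δ+1 in S meets the images of a number of edges bounded independently of ℓ, because Γ acts properly and cocompactly on H².

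The group π₁(S) is generated by based loops of length at most 2 diam(S)+1. The space H₁(S;ℤ/2) has dimension at least 2. Choose two of these loops with independent classes ξ₁, ξ₂. The self-intersection map ξ ↦ ξ·ξ is additive, so some ξ ∈ {ξ₁, ξ₂, ξ₁+ξ₂} has ξ·ξ = 0. By nondegeneracy of the intersection form, one of the generating loops has a class η with ξ·η = 1.

Let N be a thin compact connected subsurface neighbourhood of these three loops. It is covered by a small number of unit balls. Represent ξ by disjoint circles in N, and band them together inside N into one simple closed curve α. The curve α is two-sided because ξ·ξ = 0. It does not separate N because ξ·η = 1. So some loop β′ ⊂ N crosses α exactly once.

Perturb α to miss the images of the vertices, and co-orient it so that this crossing is positive. Let ω(e) be the algebraic intersection number of f(e) with α. Then ω is a cocycle, and it is nonzero on a small number of edges.

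Lift β′ to H² and subdivide the lift into arcs of length at most 1, with endpoints p₀,…,p_m = κp₀, where κ ∈ K. Choose w_i ∈ Γ with d(w_io,p_i) ≤ δ and w_m = κw₀. Then w_i⁻¹w_{i+1} ∈ 𝒜. So the θ(w_i) are the vertices of a closed edge path β with f(β) freely homotopic to β′. Hence ω(β) = 1. The vertices of β map to points within δ of N, so they form a small set.

Each edge lies in a bounded number of faces. So the vertices listed in the statement form a small set, which we enlarge to a small connected set V. ∎

Let n be the constant of Lemma 3.

**Lemma 7.** For large ℓ there are t₁,…,t_{2n} ∈ G with the following properties. The sets V_j = t_jV are pairwise disjoint. If V_* denotes their union, then for every γ ≠ 1 the set γV_* meets at most one V_j.

*Proof.* Choose the t_j independently and uniformly at random. The set γV_i meets V_j exactly when γ ∈ t_jVV⁻¹t_i⁻¹. So for i ≠ j, the probability that V_i meets V_j is at most |V|²/|G|.

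If the second property fails, there are indices i, i′ and j ≠ j′, and elements d, d′ ∈ VV⁻¹, with

$$t_j\,d\,t_i^{-1}=t_{j'}\,d'\,t_{i'}^{-1}\ne1 .$$

Fix these indices and d, d′. If some value occurs exactly once among i, j, i′, j′, the equation has probability 1/|G|. Otherwise {i,i′} = {j,j′}. In that case put x = t_{j′}⁻¹t_j, which is uniformly distributed.

- If (i,i′) = (j,j′), then d ≠ 1 and xdx⁻¹ = d′. There are at most ℓ+1 solutions x.
- If (i,i′) = (j′,j), then (xd)² = d′d. There are at most ℓ² solutions x.

In every case the probability is at most 3/ℓ. There are at most (2n)⁴|V|⁴ choices of the indices and of d, d′, and this number is small. So the total probability of failure tends to 0. ∎

**Lemma 8.** If D ⊂ G and 20|D|² < ℓ, there is a translate I of I₀ such that the sets γI, γ ∈ D, are pairwise disjoint.

*Proof.* Take I = xI₀ with x uniformly random, and fix d ≠ 1. For z ∈ I₀, the probability that dxz = xz is at most 2/(ℓ+1). For distinct z, z′ ∈ I₀, the probability that dxz = xz′ is at most 1/ℓ, by 2-transitivity. So dI meets I with probability at most 8/(ℓ+1)+12/ℓ < 20/ℓ. Sum over d ∈ D⁻¹D∖{1}. ∎

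## 6. Proof of Theorem C

### Choices

A word w in 𝒜^{±1} determines an edge path p_w in 𝒴 from 1 to θ(w). Fix a word for each element of Φ. Choose a small connected set U ⊂ G containing 1, V_*, V_*⁻¹, and the vertices of the paths p_w for w ∈ Φ. Put D = UU⁻¹. This set is small and contains U and U⁻¹.

Fix ℓ so large that Lemmas 7 and 8 apply, and take I from Lemma 8. None of these choices involves g.

Now let g be any genus for which Proposition 4 holds for this ℓ. Put M = M_I and M^γ = γMγ⁻¹ = M_{γI}. By the choice of I,

$$\text{for each }x\in G,\text{ the groups }M^\gamma\ (\gamma\in xD)\text{ commute pairwise.}\tag{1}$$

Let u₁,…,u_n generate M, and put u_{n+j} = u_j for 1 ≤ j ≤ n. For 1 ≤ j ≤ 2n, put ω_j(e) = ω(t_j⁻¹e) and β_j = t_jβ.

### The homomorphism

For an oriented edge e of 𝒴, define

$$\mu(e)=\prod_{j=1}^{2n}u_j^{\,\omega_j(e)}\in M .$$

For an edge path p, let μ(p) be the ordered product of the values on its edges. The V_j are disjoint, so by Lemma 6 at most one ω_j is nonzero on any given edge, or anywhere on the boundary of any given face. Since each ω_j is a cocycle, μ(p) = 1 whenever p bounds a face.

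Next define

$$\Lambda(e)=\prod_{\gamma\in G}\gamma\,\mu(\gamma^{-1}e)\,\gamma^{-1}\in \operatorname{Mod}(\Sigma_g).$$

Suppose x is an endpoint of e, or a vertex of a face containing e. If the factor indexed by γ is nontrivial, then γ⁻¹x ∈ V_*, so

$$\gamma\in xV_*^{-1}\subset xD.\tag{2}$$

By (1), the nontrivial factors commute, so Λ(e) is well defined. Reversing e inverts Λ(e), and Λ(γe) = γΛ(e)γ⁻¹. Extend Λ to edge paths by ordered products.

Suppose a path p bounds a face with a vertex x. By (2), all nontrivial factors along p have indices in xD. Suppose instead that all vertices of p lie in U. Then all these indices lie in UV_*⁻¹ ⊂ D. In either case (1) lets us collect the factors with the same index:

$$\Lambda(p)=\prod_{\gamma}\gamma\,\mu(\gamma^{-1}p)\,\gamma^{-1}.\tag{3}$$

If p bounds a face, so does each γ⁻¹p, and therefore Λ(p) = 1.

For a ∈ 𝒜 put φ(a) = Λ((1,a))·θ(a). By the equivariance of Λ, every word w satisfies

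$$\varphi(w)=\Lambda(p_w)\,\theta(w).\tag{4}$$

Defining relators therefore map to 1, and we obtain a homomorphism φ: Γ → Mod(Σ_g). Let H be its image. By (4), H contains Λ(p)γ for every edge path p from 1 to γ.

### Step 1: H contains M

For each j, choose a path p_j in U from 1 to the initial vertex of β_j. We may arrange that μ(p_j) = 1, as follows. Suppose an edge e of the path has ω_i(e) = m ≠ 0. Its terminal vertex lies in the connected set V_i. Immediately after e, insert a loop in V_i that goes to β_i, traverses β_i^{−m}, and returns the same way. This loop has μ-value u_i^{−m}, which cancels μ(e). Do this for each such edge of the original path.

The loop q_j = p_jβ_jp_j⁻¹ is based at 1, lies in U, and has μ(q_j) = u_j. In the abstract direct product ∏_{γ∈D} M, consider the element

$$z_j=\bigl(\mu(\gamma^{-1}q_j)\bigr)_{\gamma\in D}.$$

By (1), the formula π((m_γ)) = ∏ γm_γγ⁻¹ defines a homomorphism π from this direct product to Mod(Σ_g). By (3), π(z_j) = Λ(q_j), which lies in H.

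The coordinate of z_j at γ = 1 is u_j. For γ ≠ 1, the coordinate is conjugate to μ(γ⁻¹β_j), so it is trivial unless γV_* meets V_j. By Lemma 7, for each γ ≠ 1 at most one z_j has a nontrivial γ-coordinate.

Put L₁ = ⟨z₁,…,z_n⟩ and L₂ = ⟨z_{n+1},…,z_{2n}⟩. Both groups project onto M in the coordinate γ = 1. In every other coordinate, at least one of them projects trivially. Since M is perfect, [L₁,L₂] is exactly the factor M at γ = 1. Applying π gives M ≤ H.

### Step 2: H contains M^γ for γ ∈ U

Choose a path p in U from 1 to γ. By (3), Λ(p) lies in the product of the pairwise commuting groups M^{γ′}, γ′ ∈ D. Since γ ∈ D, the element Λ(p) normalizes M^γ. Hence Λ(p)γ ∈ H conjugates M onto M^γ. So M^γ ≤ H.

### Step 3: φ is onto

Let a ∈ 𝒜. By (2) with x = 1, the element Λ((1,a)) lies in the product of the groups M^γ with γ ∈ V_*⁻¹ ⊂ U. By Step 2 it lies in H. Hence θ(a) = Λ((1,a))⁻¹φ(a) lies in H.

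So H contains the image of G, and therefore M^γ for every γ ∈ G. Since I is a translate of I₀, Proposition 4(4) gives H = Mod(Σ_g).

### Step 4: the kernel

Let w ∈ Φ. The path p_w lies in U, so by (4) and Step 2 the element φ(w) conjugates M onto M^{θ(w)}. Since θ(w) ∈ D∖{1}, this group commutes with M. It differs from M, because M is nonabelian. Hence φ(w) ≠ 1.

Thus ker φ is disjoint from Φ, and in particular it is torsion-free. This proves Theorem C, and with it Theorem B and Corollary D. ∎
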